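\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Ein}{\mathbf{Ein}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\dd}{\,\mathrm{d}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
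\DeclareMathOperator{\vol}{vol}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Conformal actions of lattices and matrix coefficients]{Conformal actions of higher rank lattices via decay of matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pecastaing proved that if a cocompact lattice in a higher-rank simple Lie group $G$ has an unbounded conformal action on a closed manifold of signature $(p,q)$, then the real-rank of $G$ is at most $\min(p,q)+1$, and that equality forces conformal flatness. We give a short proof of both statements. Besides classical conformal geometry, it relies on Birkhoff's theorem, the decay of matrix coefficients of $G$ and the pigeonhole principle. It uses no super-rigidity, no entropy, and neither Oseledec's theorem nor Pesin theory. It also applies to discrete actions of cocompact lattices, possibly reducible, in semi-simple groups.
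\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One theme of the Zimmer program is that a geometric structure should restrict the actions of a higher-rank lattice $\Gamma<G$ in the same way as it restricts the actions of $G$. When the structure carries an invariant volume, cocycle super-rigidity is the natural tool. A conformal class carries no such volume, and the case of lattices was settled by Pecastaing \cite{pecastaing} only after Brown, Fisher and Hurtado's work on Zimmer's conjecture \cite{BFH}, whose techniques he used. The purpose of this article is to prove his theorem by more elementary means.

\subsection{Earlier results for actions of connected groups}

Let $(M,\bar g)$ be a closed pseudo-Riemannian manifold of signature $(p,q)$, with $p+q\geq 3$. The diffeomorphisms that multiply $\bar g$ by a positive function form a Lie group $\Conf(M,\bar g)$. The manifold is \textit{conformally flat} if it is locally conformal to $\R^{p,q}$. The basic example is the Einstein universe $\Ein^{p,q}$, the quadric of isotropic lines of $\R^{p+1,q+1}$. Its conformal group $\PO(p+1,q+1)$ has real-rank $\min(p,q)+1$.

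By a theorem of Zimmer \cite{zimmer87}, no simple Lie group of larger real-rank acts conformally and non-trivially on $M$. When this rank is attained, $M$ is a quotient of the universal cover of $\Ein^{p,q}$, by the works of Bader-Nevo \cite{bader_nevo} and Frances-Zeghib \cite{frances_zeghib}. See \cite{BFM} for other Cartan geometries.

\subsection{Main result: Pecastaing's theorem for uniform lattices}

A subset of a Lie group is \textit{unbounded} if its closure is not compact. We give a new proof of the following statement.

\begin{theorem}[\cite{pecastaing}, Theorem 1]
\label{thm:main}
Let $G$ be a simple Lie group with finite center and $\Rk_{\R}G\geq 2$, and let $\Gamma<G$ be a cocompact lattice. Let $(M,\bar g)$ be a closed pseudo-Riemannian manifold of signature $(p,q)$, with $p+q\geq 3$. If there is a homomorphism $\alpha:\Gamma\to\Conf(M,\bar g)$ with unbounded image, then
\begin{itemize}
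\item $\Rk_{\R}G\leq \min(p,q)+1$,
\item and equality implies that $(M,\bar g)$ is conformally flat.
\end{itemize}
\end{theorem}

In the equality case, Pecastaing later showed that $M$ is $\Ein^{p,q}$ or its double cover when $\min(p,q)\geq 2$ \cite{pecastaing2}. We revisit neither that result nor the separate estimates of \cite{pecastaing} for exceptional groups.

\subsection{Discrete actions of lattices in semi-simple groups}

The assumption that $G$ is simple of higher rank enters our proof at a single step, and this step is trivial when $\Gamma$ acts as a discrete group. This gives the following complement.

\begin{theorem}
\label{thm:discrete}
Let $G$ be a semi-simple Lie group with finite center and no compact factor, let $\Gamma<G$ be any cocompact lattice, and let $(M,\bar g)$ be as above. If there is a homomorphism $\alpha:\Gamma\to\Conf(M,\bar g)$ with finite kernel and discrete image, then both conclusions of Theorem \ref{thm:main} hold.
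\end{theorem}

\begin{example}
If a product of $k$ closed hyperbolic surface groups embeds discretely in $\Conf(M,\bar g)$, then $k\leq\min(p,q)+1$, and $M$ is conformally flat in case of equality. For $k\geq 2$, equality is realized on $\Ein^{k-1,2k-1}$ through the inclusion $\SO_0(1,2)^k<O(k,2k)$.
\end{example}

\subsection{Comparison with earlier proofs}

The only proof of Theorem \ref{thm:main} that we know of is the original one. For the bound on the rank, it combines the higher-rank Oseledec theorem, Margulis' normal subgroup and super-rigidity theorems, Zimmer's cocycle super-rigidity, and an invariance principle from \cite{BFH} which rests on the Ledrappier-Young entropy formula. For conformal flatness, it adds Pesin's stable manifolds and Frances' results on degenerating sequences of conformal maps \cite{frances12}. None of these is used here. The one tool that we bring in is the Cowling-Howe estimate on matrix coefficients.

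For discrete actions, the bound on the rank can also be reached through coarse geometry. An observation of Gromov (\cite{gromov}, Section 4.1), developed for Lorentzian isometries by Frances \cite{frances21}, can be applied to the Cartan bundle to embed $\Gamma$ coarsely in the symmetric space of $O(p+1,q+1)$. Bensaid \cite{bensaid} proved that the rank is monotone under such embeddings. That route goes through higher filling functions and metric currents, and does not address flatness.

We keep the outline of \cite{pecastaing}: suspend the action, take a measure invariant under a solvable subgroup, show that its Lyapunov functionals span $\fa^*$, and in maximal rank play a uniformly contracting direction against the Weyl tensor. The use of the proper action on the Cartan bundle also comes from there. Our main contribution is the proof of the spanning property, in Sections \ref{s:decay} and \ref{s:rank}.

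Several other ingredients have precedents. Making a cocycle triangular over a compact extension goes back at least to Oseledec \cite{oseledec}. Deriving positivity of a top exponent from a spectral gap is an idea of Furstenberg \cite{furstenberg}, which Margulis applied to induced representations (\cite{margulis}, Chapter V). Volume counts that force exponential growth appear in \cite{frances21} and \cite{bensaid}, and the distortion of unipotent elements is exploited in \cite{BFH_SL}. Finally, the induction in Lemma \ref{lem:vanishing} is the folklore proof that negative exponents contract a neighborhood.

\subsection{Organization of the article and ideas of proofs}

Let $G=KAN$ be an Iwasawa decomposition and assume $p\leq q$. In Section \ref{s:suspension}, we encode the action by a continuous cocycle $c$ over a compact $G$-space $Z$. Its values are triangular matrices, whose diagonals depend on $p+1$ parameters. In Section \ref{s:lyapunov}, we average the logarithm of the diagonal against an $AN$-invariant measure. This defines a linear map $\chi$ from the Lie algebra $\fa$ of $A$ to a space of dimension $p+1$, and $\chi$ governs the growth of $c$ along $A$.

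The key fact is that $\chi$ is injective. If $\chi(X)=0$ with $X\neq 0$, then $c$ grows subexponentially along $e^{kX}$. Conjugation by $e^X$ dilates some unipotent subgroup $(u_s)$, so the matrices $c(u_1,z),\ldots,c(u_T,z)$ and their inverses typically have norm $T^{o(1)}$. By the pigeonhole principle, $T^{2-o(1)}$ pairs of them are close to each other. But the decay of matrix coefficients allows only $O(T^{2-\delta})$ such pairs. The decay estimate is in Section \ref{s:decay}, and the count is in Section \ref{s:rank}.

In maximal rank, $\chi$ is therefore bijective, and some element of $A$ contracts all directions of $M$ at the same average rate. In Section \ref{s:flatness}, we deduce conformal flatness from Birkhoff's theorem and uniform continuity. Theorem \ref{thm:discrete} is proved in Section \ref{s:discrete}.

\subsection{Conventions and notations}

The manifold $M$ and the group $G$ are connected, $n=p+q\geq 3$ and $p\leq q$. Until Section \ref{s:discrete}, we work under the hypotheses of Theorem \ref{thm:main}. We write $H=\Conf(M,\bar g)$, and $m$ is the $G$-invariant probability measure on $G/\Gamma$. The decomposition $G=KAN$ is fixed, so that $K$ is compact and $\dim\fa=\Rk_{\R}G$. Norms of linear maps are Euclidean operator norms.

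\section{A triangular cocycle on the suspension space}
\label{s:suspension}

\subsection{The Cartan bundle}

Consider the closed subgroup
\[
P=\left\{\begin{pmatrix}1&\xi\\0&h\end{pmatrix} \ :\ h\in\R_{>0}\cdot O(p,q),\ \xi\in(\R^n)^*\right\}<\GL(n+1,\R),
\]
and let $\rho:P\to\GL(n,\R)$ be the homomorphism given by the block $h$. The prolongation of the bundle of conformal frames is a principal $P$-bundle $B\to M$, called the Cartan bundle. We use two of its classical properties (see \cite{kobayashi}, Chapter I, Sections 3 and 5).
\begin{enumerate}
\item The action of $H$ on $M$ lifts to a \textit{proper} action on $B$, which commutes with the right action of $P$.
\item A point $b\in B$ over $x\in M$ determines continuously a frame $\overline{b}:\R^n\to T_xM$. For $f\in H$ and $\omega\in P$, we have $\overline{f b}=D_xf\circ\overline{b}$ and $\overline{b\omega}=\overline{b}\circ\rho(\omega)$.
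\end{enumerate}

We take $O(p,q)$ to be the group of the form $2x_1x_n+\cdots+2x_px_{q+1}+x_{p+1}^2+\cdots+x_q^2$. It has an Iwasawa decomposition $K'A'N'$ in which $N'$ is upper triangular unipotent and
\[
A'=\{\diag(e^{t_1},\ldots,e^{t_p},1,\ldots,1,e^{-t_p},\ldots,e^{-t_1})\}.
\]
Let $Q=\rho^{-1}(\R_{>0}\cdot A'N')$. This is a closed, contractible subgroup of $P$, and $P/Q$ is compact. Its elements are upper triangular with positive diagonal. For $\omega\in Q$, the logarithms of the diagonal entries of $\rho(\omega)$ form a vector of
\[
V=\{(s+t_1,\ldots,s+t_p,s,\ldots,s,s-t_p,\ldots,s-t_1)\ :\ s,t_1,\ldots,t_p\in\R\}\subset\R^n.
\]
All that we need to know about $V$ is that
\begin{equation}
\label{eq:V}
\dim V=p+1\qquad\text{and}\qquad(-1,\ldots,-1)\in V.
\end{equation}

\subsection{Suspension spaces}

If $\Gamma$ acts on a space $Y$, the \textit{suspension} $Y^{\alpha}$ is the quotient of $G\times Y$ by the relations $[g\gamma,y]=[g,\gamma y]$, for $\gamma\in\Gamma$. The group $G$ acts on it by $g'[g,y]=[g'g,y]$, and the projection $\pi:Y^{\alpha}\to G/\Gamma$ is equivariant. The map $y\mapsto[g,y]$ identifies $Y$ with the fiber over $g\Gamma$, and this identification is unique up to the action of $\Gamma$.

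We set $Z=(B/Q)^{\alpha}$. It is compact, because $G/\Gamma$, $M$ and $P/Q$ are, and it fibers equivariantly over $M^{\alpha}$. Since $Q$ is contractible, the principal $Q$-bundle $B^{\alpha}\to Z$ has a continuous section $\sigma$. We define a continuous map $c:G\times Z\to Q$ by
\begin{equation}
\label{eq:cocycle}
g\,\sigma(z)=\sigma(gz)\,c(g,z).
\end{equation}
It is a cocycle: $c(gg',z)=c(g,g'z)c(g',z)$.

\section{Invariant measures and Lyapunov functionals}
\label{s:lyapunov}

The two lemmas of this section are standard, and we include their proofs.

\subsection{Choice of a measure}

Let $F\subset M$ be a non-empty, compact, $\Gamma$-invariant subset, and let $Z_F\subset Z$ be the preimage of $F^{\alpha}\subset M^{\alpha}$.

\begin{lemma}
\label{lem:measure}
There is an $AN$-invariant, $A$-ergodic probability measure $\mu$ on $Z_F$ such that $\pi_*\mu=m$.
\end{lemma}

\begin{proof}
We first recall Mautner's argument. Let $v$ be an $A$-invariant vector in a unitary representation of $AN$. Given $u\in N$, pick $a\in A$ with $a^kua^{-k}\to e$. Then $\|uv-v\|=\|a^kua^{-k}v-v\|\to 0$, so $v$ is $N$-invariant. Since $G$ is generated by $N$ and the opposite subgroup, this shows in particular that $m$ is $A$-ergodic.

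The probability measures on $Z_F$ that project to $m$ form a non-empty compact convex set, in which the solvable group $AN$ has fixed points. Let $\mu$ be an extreme point of the set of fixed points. If $\mu$ is a non-trivial convex combination of two $AN$-invariant probability measures, then both project to $m$ by ergodicity of $m$, so both are equal to $\mu$. Hence $\mu$ is $AN$-ergodic. By Mautner's argument in $L^2(\mu)$, it is $A$-ergodic.
\end{proof}

From now on, $\mu$ denotes such a measure.

\subsection{Growth of triangular cocycles}

\begin{lemma}
\label{lem:growth}
Let $T:A\times Z\to\GL(d,\R)$ be a continuous cocycle whose values are upper triangular with positive diagonal. Then $\beta_i(X)=\int\log T_{ii}(e^X,z)\dd\mu$ is linear in $X\in\fa$, and
\[
\frac1k\int\log\|T(e^{kX},z)^{\pm1}\|\dd\mu\xrightarrow[k\to+\infty]{}\max_i\,(\pm\beta_i(X)).
\]
\end{lemma}

\begin{proof}
Each $\varphi_i=\log T_{ii}$ is a continuous additive cocycle, so $\beta_i$ is continuous and additive, hence linear. Let $a=e^X$ and $\beta=\max_i\beta_i(X)$. As $T(a^k,z)^{-1}=T(a^{-k},a^kz)$, it is enough to treat the sign $+$. The lower bound follows from $\|T\|\geq T_{ii}$.

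By Birkhoff's theorem, $\varphi_i(a^k,z)/k$ converges boundedly almost everywhere. For $a'\in A$, the difference
\[
\varphi_i(a^k,a'z)-\varphi_i(a^k,z)=\varphi_i(a',a^kz)-\varphi_i(a',z)
\]
is bounded. So the limit is $A$-invariant, and it equals $\beta_i(X)$ by ergodicity. Given $\epsilon>0$, we can thus fix $\ell\geq1$ such that $\int\max_i\varphi_i(a^{\ell},z)\dd\mu<\ell(\beta+\epsilon)$.

For $\tau>0$, let $\Delta=\diag(\tau,\tau^2,\ldots,\tau^d)$, and consider the submultiplicative norm $\|T\|_{\tau}=\|\Delta^{-1}T\Delta\|$. This conjugation multiplies $T_{ij}$ by $\tau^{j-i}$. Hence, as $\tau\to0$, the function $\log\|T(a^{\ell},z)\|_{\tau}$ tends to $\max_i\varphi_i(a^{\ell},z)$ uniformly on $Z$. For a small $\tau$, the subadditive sequence $I_k=\int\log\|T(a^k,z)\|_{\tau}\dd\mu$ therefore satisfies $\lim I_k/k\leq I_{\ell}/\ell<\beta+\epsilon$. The norms $\|\cdot\|$ and $\|\cdot\|_{\tau}$ are equivalent, and the upper bound follows.
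\end{proof}

Let $\chi_1,\ldots,\chi_n\in\fa^*$ be the linear forms that the lemma attaches to the cocycle $\rho\circ c$. We call them the \textit{Lyapunov functionals} of $\mu$. The forms attached to $c$ itself are $0,\chi_1,\ldots,\chi_n$. By the definition of $V$, we obtain a linear map
\[
\chi=(\chi_1,\ldots,\chi_n):\fa\longrightarrow V.
\]

\section{Matrix coefficients and returns of the cocycle}
\label{s:decay}

This section is where we use that $\alpha(\Gamma)$ is unbounded. We rely on the following estimate of Cowling and Howe.

\begin{theorem*}[\cite{cowling}, \cite{howe}; see also \cite{oh} and \cite{gorodnik}, Theorem 4.1]
Let $G$ be a connected simple Lie group with finite center and real-rank at least $2$, and let $K$ be a maximal compact subgroup. There are $C_0>0$ and $0<\delta<1$ such that, in any unitary representation of $G$ without non-zero invariant vectors, every $K$-invariant vector $v$ satisfies
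\[
|\langle gv,v\rangle|\leq C_0\|\Ad g\|^{-\delta}\|v\|^2\qquad\text{for all }g\in G.
\]
\end{theorem*}

The estimate is often stated for linear groups. This is no restriction: the center of $G$ lies in $K$, so it acts trivially on the subrepresentation generated by $v$.

Let $\Omega=\{\omega\in Q:\|\omega-\id\|\leq1/2\}$. It is a compact subset of $Q$.

\begin{proposition}
\label{prop:returns}
There is $C_1>0$ such that for all $g\in G$,
\[
\mu\{z\in Z\ :\ c(g,z)\in\Omega\}\leq C_1\|\Ad g\|^{-\delta}.
\]
\end{proposition}

\begin{proof}
The compact set $\sigma(Z)\Omega\subset B^{\alpha}$ lies in the image of $D\times B_0$, for some compact sets $D\subset G$ and $B_0\subset B$. We may assume that $KD=D$. As $H$ acts properly on $B$, the set $R=\{f\in H:fB_0\cap B_0\neq\emptyset\}$ is compact. It contains the identity.

Suppose that $c(g,z)\in\Omega$. By \eqref{eq:cocycle}, we can write $\sigma(z)=[d,b]$ and $g\sigma(z)=[d',b']$, with $d,d'\in D$ and $b,b'\in B_0$. Then $gd=d'\gamma$ and $b'=\alpha(\gamma)b$ for some $\gamma\in\Gamma$. To summarize,
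\begin{equation}
\label{eq:return}
\pi(z)=d\Gamma\quad\text{and}\quad gd=d'\gamma,\qquad\text{with } d,d'\in D \text{ and } \alpha(\gamma)\in R.
\end{equation}

Let $\Gamma$ act on $H$ by left translations via $\alpha$, and consider the suspension $H^{\alpha}$. A left Haar measure $m_H$ gives a well-defined measure on each fiber. Integrating these against $m$, we get a $G$-invariant Radon measure $\vol$ on $H^{\alpha}$. A $G$-invariant vector of $L^2(H^{\alpha},\vol)$ has the form $[g,f]\mapsto\phi(f)$, where $\phi\in L^2(H)$ is invariant under $\alpha(\Gamma)$. The coefficients of the regular representation of $H$ vanish at infinity, by density of compactly supported functions. Since $\alpha(\Gamma)$ is unbounded, we get $\phi=0$. So the Cowling-Howe estimate applies to $L^2(H^{\alpha},\vol)$.

Fix a compact neighborhood $U$ of the identity in $H$, and let $E\subset H^{\alpha}$ be the image of $D\times RU$. It is compact and $K$-invariant. If $c(g,z)\in\Omega$, then by \eqref{eq:return} both $[d,f]$ and $g[d,f]=[d',\alpha(\gamma)f]$ belong to $E$, for every $f\in U$. Thus the fiber of $E\cap g^{-1}E$ over $\pi(z)$ has measure at least $m_H(U)$. Since $\pi_*\mu=m$, we conclude that
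\[
m_H(U)\,\mu\{z:c(g,z)\in\Omega\}\leq\vol(E\cap g^{-1}E)=\langle g\mathbf{1}_E,\mathbf{1}_E\rangle\leq C_0\vol(E)\|\Ad g\|^{-\delta}.\qedhere
\]
\end{proof}

\section{Bound on the real-rank}
\label{s:rank}

\begin{proposition}
\label{prop:injective}
The map $\chi:\fa\to V$ is injective.
\end{proposition}

Taking $F=M$ and using \eqref{eq:V}, this gives $\Rk_{\R}G\leq p+1$, which is the first point of Theorem \ref{thm:main}.

\begin{proof}
Suppose that $\chi(X)=0$ for some $X\neq0$. Choose a positive restricted root $\lambda$ with $\lambda(X)\neq0$, and multiply $X$ by a real number so that $\lambda(X)=\log2$. Let $a=e^X$ and $u_s=e^{sY}\in N$, where $Y$ is a non-zero vector of the root space $\fg_{\lambda}$. Then $a^ku_sa^{-k}=u_{2^ks}$. Below, $C_2,C_3,C_4$ are constants that depend neither on $k$ nor on $z$.

\medskip
\noindent\textbf{Step 1: the cocycle grows slowly along $(u_s)$.}
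For $\omega\in Q$, put $|\omega|=\log\|\omega\|+\log\|\omega^{-1}\|$. Both terms are non-negative, because $\omega$ fixes the first basis vector. For $g\in AN$, put
\[
L(g)=\int|c(g,z)|\dd\mu.
\]
The function $L$ is continuous, and $L(gg')\leq L(g)+L(g')$ because $\mu$ is $AN$-invariant. Since $\chi(X)=0$, Lemma \ref{lem:growth} gives $L(a^{\pm k})=o(k)$. For $1\leq j\leq2^k$, we write $u_j=a^ku_{j/2^k}a^{-k}$ and get
\[
L(u_j)\leq L(a^k)+\max_{0\leq s\leq1}L(u_s)+L(a^{-k}).
\]
Therefore $r_k:=1+2\max_{1\leq j\leq2^k}L(u_j)$ satisfies $r_k=o(k)$.

Let $J_k(z)$ be the set of integers $1\leq j\leq2^k$ such that $|c(u_j,z)|\leq r_k$. By Markov's inequality, each $j$ belongs to $J_k(z)$ with probability at least $1/2$. Hence
\begin{equation}
\label{eq:many}
\int(\#J_k)^2\dd\mu\geq\Big(\int\#J_k\dd\mu\Big)^2\geq2^{2k-2}.
\end{equation}

\noindent\textbf{Step 2: counting returns.}
Let $\mathcal{N}_k(z)$ be the number of pairs of integers $1\leq i,j\leq2^k$ such that $c(u_{i-j},u_jz)\in\Omega$. Let $d=(n+1)^2$. In the $d$-dimensional space of matrices, we partition the closed ball of radius $e^{r_k}$ into at most $C_2e^{2dr_k}$ cells of diameter at most $e^{-r_k}/2$. For $j\in J_k(z)$, the matrix $c_j=c(u_j,z)$ lies in this ball, and $\|c_j^{-1}\|\leq e^{r_k}$. If $i,j\in J_k(z)$ and $c_i,c_j$ lie in the same cell, then
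\[
\|c(u_{i-j},u_jz)-\id\|=\|c_ic_j^{-1}-\id\|\leq\|c_i-c_j\|\,\|c_j^{-1}\|\leq1/2,
\]
so the pair $(i,j)$ is counted by $\mathcal{N}_k(z)$. The Cauchy-Schwarz inequality over the cells gives
\begin{equation}
\label{eq:pigeonhole}
(\#J_k(z))^2\leq C_2e^{2dr_k}\mathcal{N}_k(z).
\end{equation}

On the other hand, $s\mapsto\Ad u_s$ is a non-constant polynomial map that never vanishes. So $\|\Ad u_s\|$ is at least a positive multiple of $1+|s|$. By the $u_j$-invariance of $\mu$ and Proposition \ref{prop:returns},
\begin{equation}
\label{eq:few}
\int\mathcal{N}_k\dd\mu\leq C_3\sum_{1\leq i,j\leq2^k}(1+|i-j|)^{-\delta}\leq C_4\,2^{(2-\delta)k}.
\end{equation}
Together, \eqref{eq:many}, \eqref{eq:pigeonhole} and \eqref{eq:few} give $2^{\delta k}\leq4C_2C_4\,e^{2dr_k}$ for all $k$. This contradicts $r_k=o(k)$.
\end{proof}

\section{Conformal flatness in maximal real-rank}
\label{s:flatness}

\subsection{Local vanishing of the conformal curvature}

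If $n\geq4$, let $W$ be the Weyl tensor of $\bar g$, seen as a field of trilinear maps $(T_xM)^3\to T_xM$. If $n=3$, let $W$ be the Cotton tensor, a field of trilinear maps $(T_xM)^3\to\R$. In both cases, $W$ is invariant under $H$, and $(M,\bar g)$ is conformally flat if and only if $W=0$. This is the classical Weyl-Schouten theorem (see \cite{eisenhart}, Section 28).

Being $\Gamma$-invariant, $W$ defines a continuous $G$-invariant tensor along the fibers of $M^{\alpha}\to G/\Gamma$, which we still call $W$. We fix a Riemannian metric on the compact manifold $M^{\alpha}$, and give each fiber the induced metric and its length distance. For $f\in G$ and $y\in M^{\alpha}$, we denote by $D_yf$ the derivative of $f$ \textit{along the fiber}, and we set
\[
\theta_f(y)=3\log\|D_yf\|+\log\|(D_yf)^{-1}\|.
\]

\begin{lemma}
\label{lem:vanishing}
Suppose that $f\in G$ preserves a probability measure $\nu$ on $M^{\alpha}$, and that $\int\theta_f\dd\nu<0$. Then, for every $y$ in a set of positive $\nu$-measure, $W$ vanishes on a neighborhood of $y$ in its fiber.
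\end{lemma}

\begin{proof}
Let $S_j=\sum_{0\leq i<j}\theta_f\circ f^i$. Set $\kappa=1$ if $n\geq4$, and $\kappa=3/2$ if $n=3$. For all $y\in M^{\alpha}$ and $j\geq0$, we have
\begin{equation}
\label{eq:theta}
\|D_yf^j\|\leq e^{S_j(y)/2}\qquad\text{and}\qquad\|W_y\|\leq e^{\kappa S_j(y)}\|W_{f^jy}\|.
\end{equation}
Indeed, it is enough to check this for $j=1$. The first inequality then follows from $\|D_yf\|\,\|(D_yf)^{-1}\|\geq1$. For the second one, the invariance of $W$ bounds $\|W_y\|$ by $\|(D_yf)^{-1}\|\,\|D_yf\|^3\|W_{fy}\|$ if $n\geq4$, and by $\|D_yf\|^3\|W_{fy}\|$ if $n=3$.

By Birkhoff's theorem, $S_j(y)/j$ has a negative limit for all $y$ in a set of positive measure. Fix such a point $y$, together with $\epsilon>0$ and $C\geq0$ such that $S_j(y)\leq C-2\epsilon j$ for all $j\geq0$. By uniform continuity, there is $\eta>0$ such that the values of $\theta_f$ at two $\eta$-close points of a fiber differ by at most $\epsilon$. Let $\mathcal{U}$ be the open ball of center $y$ and radius $\eta e^{-C/2}$ in the fiber of $y$. We claim that for all $j\geq0$,
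\begin{equation}
\label{eq:sums}
S_j\leq C-\epsilon j\quad\text{on }\mathcal{U}.
\end{equation}
This is clear for $j=0$. Assume that it holds for all $i<j$. For these $i$, \eqref{eq:theta} gives $\|Df^i\|\leq e^{C/2}$ on $\mathcal{U}$, so $f^i(\mathcal{U})$ lies within distance $\eta$ of $f^iy$. Hence $S_j\leq S_j(y)+\epsilon j\leq C-\epsilon j$ on $\mathcal{U}$, which proves the claim.

By \eqref{eq:theta} and \eqref{eq:sums}, we have $\|W\|\leq e^{\kappa(C-\epsilon j)}\max_{M^{\alpha}}\|W\|$ on $\mathcal{U}$ for every $j$. So $W=0$ on $\mathcal{U}$.
\end{proof}

\subsection{Conclusion}

Assume that $\Rk_{\R}G=p+1$. Let $F\subset M$ be the closure of $\{x:W_x\neq0\}$. It is compact and $\Gamma$-invariant. Suppose that it is non-empty, and let $\mu$ be a measure on $Z_F$ given by Lemma \ref{lem:measure}. Its image $\nu$ in $M^{\alpha}$ is $A$-invariant, and $\nu(F^{\alpha})=1$.

By Proposition \ref{prop:injective} and \eqref{eq:V}, the map $\chi:\fa\to V$ is bijective, and there is $X\in\fa$ such that
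\[
\chi_1(X)=\cdots=\chi_n(X)=-1.
\]
If $z\in Z$ lies over $y\in M^{\alpha}$, then $\sigma(z)$ determines a frame of the fiber of $M^{\alpha}$ at $y$. By \eqref{eq:cocycle} and property (2) of the Cartan bundle, $\rho(c(g,z))$ is the matrix of $D_yg$ in the frames determined by $\sigma(z)$ and $\sigma(gz)$. These frames form a compact family. So $\log\|(D_yg)^{\pm1}\|$ and $\log\|\rho(c(g,z))^{\pm1}\|$ differ by a quantity that is bounded independently of $g$ and $z$. With $f_k=e^{kX}$, Lemma \ref{lem:growth} now gives
\[
\frac1k\int\theta_{f_k}\dd\nu\xrightarrow[k\to+\infty]{}3\cdot(-1)+1=-2.
\]
Thus Lemma \ref{lem:vanishing} applies to $f_k$ when $k$ is large. It provides a point $[g,x]$, with $x\in F$, such that $W$ vanishes on a neighborhood of $x$ in $M$. This contradicts the definition of $F$. Hence $W=0$ on $M$, and Theorem \ref{thm:main} is proved. \qed

\section{The case of discrete actions}
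\label{s:discrete}

We finally prove Theorem \ref{thm:discrete}. Except for Proposition \ref{prop:returns}, the preceding arguments apply verbatim to a cocompact lattice in a semi-simple group with finite center and no compact factor. So it is enough to establish that proposition when $\alpha$ has finite kernel and discrete image.

In this case, $\alpha^{-1}(R)$ is finite because $R$ is compact. The relation \eqref{eq:return} used only the properness of the action of $H$ on $B$. It shows that $\{z:c(g,z)\in\Omega\}$ is empty unless $g$ belongs to the compact set $D\,\alpha^{-1}(R)\,D^{-1}$. The inequality of Proposition \ref{prop:returns} therefore holds with $\delta=1/2$ and $C_1$ large enough. \qed

\end{document}
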